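\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\heat}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\qbar}{\bar q}
\newcommand{\Esup}{\E\sup_{t\le T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A short proof of homogenisation for stochastic PDEs\\ with multiscale structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
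Hairer and Kelly determined the homogenised limits of linear parabolic SPDEs on the circle in which both the operator and the noise oscillate. We derive their three convergence theorems from a single comparison estimate, obtained by testing the equation against an explicit correction of each Fourier mode. The argument gives convergence in $L^2$ in place of negative Sobolev spaces, and the optimal rate in the first theorem. We also clarify the hypothesis of the third theorem, which covers space-time white noise.
\end{abstract}

\section{Introduction}

Seen from far away, a finely layered material conducts heat like a uniform one. Homogenisation theory makes this precise \cite{BLP78,PS08}, and when the heat source is regular, it is only the conductivity that has to be averaged. A rough random source behaves differently, because it fluctuates on the scale of the layers and can resonate with them.

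A simple model for this effect is built from the operator
\begin{equation}\label{e:gen}
\gen_\eps=\frac1\eps\, b(x/\eps)\,\del_x+\frac12\,\sigma^2(x/\eps)\,\del_x^2
\end{equation}
on the circle, with $b$ and $\sigma$ periodic and suitably centred. Let $\mu$ be its effective diffusivity, and let $\rho$ be the invariant density of $\gen_1$, normalised to have mean one. Hairer and Kelly \cite{HK12} discovered that if $\xi$ is space-time white noise, then the solution to $\del_t u_\eps=\gen_\eps u_\eps+\xi$ converges in law to the solution to
\[
\del_t u=\mu\,\del_x^2u+\norm{\rho}\,\xi\;,
\]
where $\norm{\rho}\ge1$ is the normalised $L^2$ norm of $\rho$. More generally, they considered
\begin{equation}\label{e:SPDE}
du_\eps=\gen_\eps u_\eps\,dt+\sum_{k\in\Z}q_k(x/\eps)\,e^{ikx}\,dW_k(t)\;,\qquad u_\eps(0)=0\;,
\end{equation}
with periodic profiles $q_k$ of size $|k|^{-\alpha}$, and identified three regimes. The following theorem summarises their results in the form proved here. Precise statements are given in Section~\ref{s:conv}.

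\begin{thm}\label{t:intro}
Under the assumptions of Section~\ref{s:form}, the following hold in $C([0,T],L^2)$.
\begin{enumerate}
\item If $\alpha\in(0,1)$, then $u_\eps$ converges in mean square, with squared error $O(\eps^{2\alpha})$, to the solution to the heat equation driven by $\sum_k\scal{q_k,\rho}e^{ikx}dW_k$.
\item If moreover $\scal{q_k,\rho}=0$ and $|k|^\alpha q_k\to\qbar$, then $\eps^{-\alpha}u_\eps$ converges in law to the solution to the heat equation driven by a multiple of space-time white noise.
\item If $\alpha=0$ and $q_k\to\qbar$, then $u_\eps$ converges in law to the solution to the heat equation whose $k$th noise mode has variance $|\scal{q_k,\rho}|^2-|\scal{\qbar,\rho}|^2+\norm{\qbar\rho}^2$.
\end{enumerate}
In the last two cases, the convergence holds in mean square for a suitable coupling.
\end{thm}

\begin{rmk}
In the third case we assume that $q_k\to\qbar$ and that the $q_k$ are bounded in $H^1$. Both properties are stated in \cite{HK12}, where they are treated as consequences of a summability condition. That condition does not imply them in general, and the conclusion can fail if it is the only hypothesis. Section~\ref{s:sum} gives examples and determines exactly when the conclusion holds under that condition alone.
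\end{rmk}

The proof in \cite{HK12} rests on a two-scale expansion of the adjoint semigroup with a temporal boundary layer. The remainder is controlled through $\eps$-dependent interpolation inequalities, which are obtained by conjugating $\gen_\eps$ to a Schr\"odinger operator. The resulting losses are then balanced against a frequency cut-off. None of these steps is needed here.

Instead, we write $\rho(x/\eps)\gen_\eps=\del_x\,a(x/\eps)\,\del_x$ and make two observations. First, the quadratic form of this operator is comparable to that of the Laplacian, so that $u_\eps$ has positive Sobolev regularity uniformly in $\eps$. Second, in one dimension a single integration produces a function $\psi_m$ close to $e^{imx}$ such that
\[
\del_x\bigl(a(x/\eps)\,\del_x\psi_m\bigr)=-\mu m^2e^{imx}
\]
holds exactly. Testing against $\psi_m$ shows that $u_\eps$ is close to the solution to the \emph{heat equation} driven by $\rho(x/\eps)$ times the original noise. All three limits then follow by computing the variances of the Fourier modes of this product.

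Several of these ingredients have a history. The function $\psi_m$ is a perturbed test function in the sense of \cite{PSV77,Ev89}, and it is the continuous analogue of the one used by Jara and Landim \cite[Section~3]{JL08} for exclusion processes with random conductances. The splitting of frequencies into residue classes is the Floquet--Bloch decomposition \cite{BLP78}. Deterministic relatives of our comparison estimate are the operator error estimates for parabolic equations with an oscillating density, see \cite{MS18} and the references there. For operators in divergence form, a semigroup estimate of that kind is applied to the stochastic heat equation in \cite{CX23}, as a step towards nonlinear singular equations; see also \cite{HS25}. Finally, the weighted space in which $\gen_\eps$ is symmetric, the resonance coefficients of Section~\ref{s:conv}, and the idea of building the noise from the limiting one all appear in \cite{HK12}. We use no result from these works.

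Section~\ref{s:form} sets up the equation and the assumptions. Section~\ref{s:prelim} proves the comparison estimate, and Section~\ref{s:conv} states the convergence theorems and deduces them from it. Numbered references to \cite{HK12} follow the arXiv version.

\section{Formulation of the problem and notation}\label{s:form}

All functions live on $\R/2\pi\Z$. We write $g^*$ for the complex conjugate of $g$ and set
\[
\scal{f,g}=\frac1{2\pi}\int_0^{2\pi}fg^*\,dx\;,\qquad e_k(x)=e^{ikx}\;,\qquad
\norm{f}_{H^s}^2=\sum_{k\in\Z}\scal{k}^{2s}|\scal{f,e_k}|^2\;,
\]
where $\scal{k}=(1+k^2)^{1/2}$. The $L^2$ norm is $\norm{\cdot}$, and $f^\eps(x)=f(x/\eps)$. We fix $T>0$ and always take $N=1/\eps\ge2$ to be an integer. Constants implicit in $\lesssim$ may depend on $T$, on the data and on the exponents, but never on $\eps$ or on a frequency.

Let $V_m$ be the closed span in $L^2$ of $\{e_{m+lN}:l\in\Z\}$, and let $\Pi_m$ be the Fourier projection onto it. Multiplication by $h^\eps$ preserves $V_m$ for every bounded periodic $h$. The set of low frequencies is
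\[
I_\eps=\{m\in\Z:|m|<N/2\}\;.
\]
The spaces $V_m$ with $m\in I_\eps$ have disjoint sets of frequencies, and
\begin{equation}\label{e:gap}
|m+lN|\ge |l|N/2>|m|\qquad\text{for $m\in I_\eps$ and $l\neq0$.}
\end{equation}

\subsection{The equation}

The following assumption is in force throughout.

\begin{ass}\label{a:op}
The functions $b$ and $\sigma$ are real, $2\pi$-periodic and $C^2$, with $\sigma>0$ and $\int_0^{2\pi}b/\sigma^2\,dx=0$.
\end{ass}

Define
\[
a(x)=C\exp\Bigl(\int_0^x\frac{2b}{\sigma^2}\,dy\Bigr)\;,\qquad \rho=\frac{2a}{\sigma^2}\;,\qquad \mu=\scal{1/a,1}^{-1}\;,
\]
with $C$ chosen so that $\scal{\rho,1}=1$. Then $a$ and $\rho$ are positive, periodic and $C^2$, and
\begin{equation}\label{e:div}
\rho^\eps\gen_\eps f=(a^\eps f')'\;.
\end{equation}
In particular, $\rho$ is the invariant density of $\gen_1$.

In \eqref{e:SPDE}, $W=\sum_ke_kW_k$ is a cylindrical Wiener process on real $L^2$. In other words, the $W_k$ with $k\ge0$ are independent Brownian motions with $\E|W_k(1)|^2=1$, real for $k=0$ and complex otherwise, and $W_{-k}=W_k^*$. Thus $\E|\sum_kd_kW_k(1)|^2=\sum_k|d_k|^2$ for every complex sequence $d\in\ell^2$. The profiles $q_k=q_{-k}$ are real and continuous. We use two hypotheses on them, each involving an exponent $\alpha\in[0,1)$.

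\begin{ass}\label{a:decay}
One has $\norm{q_k}\lesssim\scal{k}^{-\alpha}$. If $\alpha\le1/2$, one also has $\norm{q_k}_{H^1}\lesssim\scal{k}^{-\alpha}$.
\end{ass}

\begin{ass}\label{a:limit}
Assumption~\ref{a:decay} holds, and $|k|^\alpha q_k$ converges in $L^2$ to some $\qbar$ as $|k|\to\infty$.
\end{ass}

\begin{rmk}
For $\alpha>0$, these follow respectively from Assumptions~2.5 and~2.6 of \cite{HK12}, which require $\norm{q_k}_{H^1}\lesssim\norm{q_k}$ when $\alpha\le 1/2$.
\end{rmk}

It is convenient to allow a general forcing. For complex $f_k\in L^2$ and $\beta\in[0,1)$, write
\[
F=\sum_kf_kW_k\;,\qquad |F|_\beta^2=\sum_k\norm{f_k}_{H^{-\beta}}^2\;.
\]
If $|F|_\beta<\infty$, then $F$ is a Wiener process in $H^{-\beta}$. We consider the equation
\begin{equation}\label{e:general}
\rho^\eps\,du=(a^\eps u')'\,dt+dF\;,\qquad u(0)=0\;,
\end{equation}
by whose solution we mean the mild solution $u(t)=\sum_k\int_0^te^{(t-r)\gen_\eps}(f_k/\rho^\eps)\,dW_k(r)$. By \eqref{e:div}, equation \eqref{e:SPDE} is the special case in which $F$ equals
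\begin{equation}\label{e:Feps}
F_\eps=\sum_k(\rho q_k)^\eps e_k\,W_k\;.
\end{equation}

\section{Preliminary results}\label{s:prelim}

This section concerns \eqref{e:general} and makes no use of the structure \eqref{e:Feps}.

\subsection{An a priori bound}

For $\lambda\ge0$ and a continuous function $h$ on $[0,T]$, the equation $y(t)=h(t)-\lambda\int_0^ty(r)\,dr$ has the unique continuous solution
\[
G_\lambda h(t)=h(t)-\lambda\int_0^te^{-\lambda r}h(t-r)\,dr\;.
\]
Clearly
\begin{equation}\label{e:trivial}
\sup_{t\le T}|G_\lambda h(t)|\le2\sup_{t\le T}|h(t)|\;.
\end{equation}
If $h$ is a Brownian motion, then $G_\lambda h(t)=\int_0^te^{-\lambda(t-r)}dh(r)$, and one can do better.

\begin{lemma}\label{l:OU}
Let $\nu\in[0,1)$ and $M=\sum_kd_kW_k$ with $d\in\ell^2$. Then, uniformly in $\lambda\ge0$ and in $d$,
\[
\Esup|G_\lambda M(t)|^2\lesssim(1+\lambda)^{-\nu}\,\E|M(1)|^2\;.
\]
\end{lemma}

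\begin{proof}
Taking real and imaginary parts, we may assume that $M$ is a standard real Brownian motion. By Kolmogorov's criterion \cite[Theorem~I.2.1]{RY99}, one has $|M(t)-M(r)|\le K|t-r|^{\nu/2}$ on $[0,T]$, with $\E K^2<\infty$. For $\lambda\le1$ the claim follows from \eqref{e:trivial}. For $\lambda>1$,
\[
|G_\lambda M(t)|=\Bigl|e^{-\lambda t}M(t)+\lambda\int_0^te^{-\lambda r}\bigl(M(t)-M(t-r)\bigr)\,dr\Bigr|\lesssim K\lambda^{-\nu/2}\;.\qedhere
\]
\end{proof}

Given a family $(M_m)_{m\in\Z}$ of such processes, not necessarily independent, let
\[
\heat[M]=\sum_m(G_{\mu m^2}M_m)\,e_m
\]
be the solution to the heat equation $dz=\mu z''dt+\sum_me_m\,dM_m$ with $z(0)=0$. Lemma~\ref{l:OU} gives
\begin{equation}\label{e:heat}
\Esup\norm{\heat[M](t)}_{H^{-s}}^2\lesssim\sum_m\scal{m}^{-2s-2\nu}\,\E|M_m(1)|^2\;,\qquad\nu\in[0,1)\;.
\end{equation}

The next lemma is the usual regularity estimate for stochastic convolutions, compare \cite[Chapter~5]{DPZ92}. What matters is that its constant does not depend on $\eps$.

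\begin{lemma}\label{l:apriori}
Let $\beta,\gamma\ge0$ with $\beta+\gamma<1$, and let $|F|_\beta<\infty$. The solution to \eqref{e:general} has continuous paths in $H^\gamma$, and
\[
\Esup\norm{u(t)}_{H^\gamma}^2\lesssim|F|_\beta^2\;.
\]
Moreover, for every $\psi\in H^2$,
\begin{equation}\label{e:weak}
\scal{u(t),\rho^\eps\psi}=\int_0^t\scal{u(r),(a^\eps\psi')'}\,dr+\scal{F(t),\psi}\;.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:div}, $-\gen_\eps$ is a regular periodic Sturm--Liouville operator with domain $H^2$. It has eigenvalues $\lambda_j\ge0$ and eigenfunctions $\phi_j$ which form an orthonormal basis for the scalar product $\scal{\rho^\eps\,\cdot\,,\cdot}$. For $h=\sum_jc_j\phi_j$ we have
\[
\sum_j|c_j|^2=\scal{\rho^\eps h,h}\;,\qquad\sum_j\lambda_j|c_j|^2=\scal{a^\eps h',h'}\;.
\]
Since $\rho$ and $a$ are bounded below, the inequality
\begin{equation}\label{e:primal}
\norm{h}_{H^s}^2\lesssim\sum_j(1+\lambda_j)^s|c_j|^2
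\end{equation}
holds for $s=0$ and $s=1$, uniformly in $\eps$. We now use the Stein--Weiss theorem \cite[Theorem~5.4.1]{BL76}: a linear map of norm at most $C$ between the weighted spaces $\ell^2(v_i)$ and $\ell^2(w_i)$ for $i=0,1$ has norm at most $C$ from $\ell^2(v_0^{1-s}v_1^s)$ to $\ell^2(w_0^{1-s}w_1^s)$. Applied to the map sending $(c_j)$ to the Fourier coefficients of $h$, it gives \eqref{e:primal} for all $s\in[0,1]$. Since $|\sum_jc_j^*\scal{f,\phi_j}|\le\norm{f}_{H^{-s}}\norm{h}_{H^s}$, duality then yields
\begin{equation}\label{e:dual}
\sum_j(1+\lambda_j)^{-s}|\scal{f,\phi_j}|^2\lesssim\norm{f}_{H^{-s}}^2\;.
\end{equation}

In this basis the solution reads $u=\sum_j(G_{\lambda_j}\scal{F,\phi_j})\,\phi_j$. Using \eqref{e:primal}, then Lemma~\ref{l:OU} with $\nu=\beta+\gamma$, and then \eqref{e:dual}, we get
\[
\Esup\norm{u(t)}_{H^\gamma}^2\lesssim\sum_j(1+\lambda_j)^{-\beta}\sum_k|\scal{f_k,\phi_j}|^2\lesssim|F|_\beta^2\;.
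\]
The same estimate for the tails of the series gives continuity. Finally, \eqref{e:weak} holds for $\psi=\phi_j$ by the definition of $G_{\lambda_j}$, and the span of the $\phi_j$ is dense in $H^2$.
\end{proof}

\subsection{Corrected Fourier modes}

\begin{lemma}\label{l:test}
For each $m\in I_\eps$ there is $\chi_m\in V_m\cap H^2$ such that $\psi_m=e_m+\chi_m$ satisfies
\begin{equation}\label{e:exact}
(a^\eps\psi_m')'=-\mu m^2e_m\;.
\end{equation}
The function $g_m=\rho^\eps\psi_m-e_m$ also belongs to $V_m$, and for $s\in[0,1]$,
\[
\norm{\chi_m}_{H^s}\lesssim\eps^{1-s}|m|\;,\qquad\norm{g_m}_{H^{-s}}\lesssim\eps^s\;.
\]
\end{lemma}

\begin{proof}
Expand $\mu/a=\sum_l\kappa_le_l$, where $\kappa_0=1$ by the definition of $\mu$, and set
\[
\chi_m=\sum_{l\ne0}\frac{m\,\kappa_l}{m+lN}\,e_{m+lN}\;.
\]
Then $\psi_m'=\mu e_m'/a^\eps$, which shows that $\psi_m\in H^2$ and proves \eqref{e:exact}. The bound on $\chi_m$ follows from \eqref{e:gap} and $\kappa\in\ell^2$.

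Next, write $g_m=(\rho^\eps-1)e_m+\rho^\eps\chi_m$. Both terms lie in $V_m$. Since $\scal{\rho,1}=1$, the first has only frequencies of modulus at least $N/2$, so its $H^{-s}$ norm is $\lesssim\eps^s$. The second has only frequencies of modulus at least $|m|$, so its $H^{-s}$ norm is $\lesssim\scal{m}^{-s}\eps|m|\le\eps^s$.
\end{proof}

\subsection{Comparison with the heat equation}

We now compare $u$ with the solution to the heat equation driven by the low modes of $F$.

\begin{prop}\label{p:compare}
In the setting of Lemma~\ref{l:apriori}, let $z=\sum_{m\in I_\eps}(G_{\mu m^2}\scal{F,e_m})\,e_m$. Then
\[
\Esup\norm{u(t)-z(t)}^2\lesssim\eps^{2\gamma}|F|_\beta^2\;.
\]
\end{prop}

\begin{proof}
The modes outside $I_\eps$ contribute at most $(2\eps)^{2\gamma}\norm{u(t)}_{H^\gamma}^2$ to $\norm{u(t)-z(t)}^2$, and Lemma~\ref{l:apriori} bounds this as required.

Fix $m\in I_\eps$. Taking $\psi=\psi_m$ in \eqref{e:weak} and using \eqref{e:exact}, we find
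\[
\scal{u(t),e_m}+\scal{u(t),g_m}=-\mu m^2\int_0^t\scal{u(r),e_m}\,dr+\scal{F(t),e_m}+\scal{F(t),\chi_m}\;.
\]
By the definition of $G_{\mu m^2}$, this says that
\begin{equation}\label{e:key}
\scal{u-z,e_m}=G_{\mu m^2}\scal{F,\chi_m}-G_{\mu m^2}\scal{u,g_m}\;.
\end{equation}
As $\chi_m,g_m\in V_m$, we may replace $F$ and $u$ on the right by $\Pi_mF$ and $\Pi_mu$. The projection $\Pi_m$ is a linear combination of translations by multiples of $2\pi\eps$, so it commutes with $\rho^\eps$ and $\gen_\eps$. Hence $\Pi_mu$ solves \eqref{e:general} with forcing $\Pi_mF$, and Lemma~\ref{l:apriori} applies to it.

We bound the first term in \eqref{e:key} by Lemma~\ref{l:OU} with $\nu=\beta+\gamma$, and the second by \eqref{e:trivial} and Lemma~\ref{l:apriori}. This gives
\[
\Esup|\scal{u(t)-z(t),e_m}|^2\lesssim\Bigl(\scal{m}^{-2\beta-2\gamma}\norm{\chi_m}_{H^\beta}^2+\norm{g_m}_{H^{-\gamma}}^2\Bigr)|\Pi_mF|_\beta^2\;.
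\]
By Lemma~\ref{l:test}, the bracket is $\lesssim\eps^{2\gamma}$, because
\[
\scal{m}^{-\beta-\gamma}\eps^{1-\beta}|m|\le\eps^\gamma(\eps|m|)^{1-\beta-\gamma}\le\eps^\gamma\;.
\]
It remains to sum over $m$, using $\sum_{m\in I_\eps}|\Pi_mF|_\beta^2\le|F|_\beta^2$.
\end{proof}

\section{Convergence results}\label{s:conv}

We first state the three theorems. In each of them $u_\eps$ solves \eqref{e:SPDE}, and the limiting equation starts from zero.

\begin{thm}\label{t:1}
Let Assumption~\ref{a:decay} hold with $\alpha\in(0,1)$, and let $u$ solve
\[
du=\mu\,\del_x^2u\,dt+\sum_k\scal{q_k,\rho}\,e_k\,dW_k\;.
\]
Then $\Esup\norm{u_\eps(t)-u(t)}^2\lesssim\eps^{2\alpha}$.
\end{thm}

For the other two, fix a cylindrical Wiener process $\hat W=\sum_ke_k\hat W_k$. By a \emph{copy} of $u_\eps$ we mean a process with the law of $u_\eps$, defined on the same probability space as $\hat W$. We write $\norm{f}_{-\alpha}^2=\sum_{l\ne0}|l|^{-2\alpha}|\scal{f,e_l}|^2$.

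\begin{thm}\label{t:2}
Let Assumption~\ref{a:limit} hold with $\alpha\in(0,1)$, let $\scal{q_k,\rho}=0$ for all $k$, and let $v$ solve
\[
dv=\mu\,\del_x^2v\,dt+\norm{\qbar\rho}_{-\alpha}\sum_ke_k\,d\hat W_k\;.
\]
Then there are copies $\hat u_\eps$ of $u_\eps$ such that $\Esup\norm{\eps^{-\alpha}\hat u_\eps(t)-v(t)}^2\to0$ as $\eps\to0$.
\end{thm}

\begin{thm}\label{t:3}
Let Assumption~\ref{a:limit} hold with $\alpha=0$, and let $\hat u$ solve
\begin{equation}\label{e:limit3}
d\hat u=\mu\,\del_x^2\hat u\,dt+\sum_k\bigl(|\scal{q_k,\rho}|^2-|\scal{\qbar,\rho}|^2+\norm{\qbar\rho}^2\bigr)^{1/2}e_k\,d\hat W_k\;.
\end{equation}
Then there are copies $\hat u_\eps$ of $u_\eps$ such that $\Esup\norm{\hat u_\eps(t)-\hat u(t)}^2\to0$ as $\eps\to0$.
\end{thm}

\begin{rmk}
These are Theorems~4.1, 4.3 and~4.4 of \cite{HK12}, where the error is measured in the weaker norm of $H^{-s}$ for $s$ above a nonnegative threshold. The rate obtained there for the first theorem is $\eps^\theta$ with $\theta<2\alpha$, and with a further restriction on $\theta$ for small $s$. Theorem~\ref{t:2} with $\qbar\neq0$ shows that the rate $\eps^{2\alpha}$ cannot be improved.
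\end{rmk}

\subsection{Proofs of the theorems}

Let $z_\eps$ be the process $z$ of Proposition~\ref{p:compare} for $F=F_\eps$. The $n$th Fourier coefficient of $(\rho q_k)^\eps e_k$ vanishes unless $k\in n+N\Z$, so that
\begin{equation}\label{e:modes}
\scal{F_\eps,e_n}=\sum_lc_{n,l}\,W_{n+lN}\;,\qquad c_{n,l}=\scal{q_{n+lN}\,e_l,\rho}\;.
\end{equation}
Setting $\Lambda_{\eps,n}=(\sum_l|c_{n,l}|^2)^{1/2}$, we have $|F_\eps|_\beta^2=\sum_n\scal{n}^{-2\beta}\Lambda_{\eps,n}^2$. Since $c_{n,l}$ is the Fourier coefficient of $\rho q_{n+lN}$ at frequency $-l$, and $\rho$ is $C^1$,
\begin{equation}\label{e:cbound}
|c_{n,l}|\lesssim\norm{q_{n+lN}}\;,\qquad|c_{n,l}|\lesssim\scal{l}^{-1}\norm{q_{n+lN}}_{H^1}\;.
\end{equation}

\begin{lemma}\label{l:noise}
Under Assumption~\ref{a:decay}, there is a square summable sequence $(\omega_l)$ such that
\begin{equation}\label{e:dom}
\eps^{-\alpha}|c_{m,l}|\lesssim\omega_l\qquad\text{for $m\in I_\eps$ and $l\ne0$.}
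\end{equation}
Moreover, $\Esup\norm{u_\eps(t)-z_\eps(t)}^2=o(\eps^{2\alpha})$.
\end{lemma}

\begin{proof}
By \eqref{e:gap} and \eqref{e:cbound}, we can take $\omega_l=|l|^{-\alpha}$ if $\alpha>1/2$, and $\omega_l=|l|^{-1}$ otherwise.

For the second claim it suffices to find $\beta\in[0,1-\alpha)$ with $|F_\eps|_\beta\lesssim1$, since Proposition~\ref{p:compare} then applies with some $\gamma>\alpha$. If $\alpha>1/2$, take $\beta=0$, for which $|F_\eps|_0^2\lesssim\sum_k\norm{q_k}^2<\infty$. If $\alpha\le1/2$, take $\beta=3/4-\alpha$. Then
\[
|F_\eps|_\beta^2\lesssim\sum_{l,n}\scal{l}^{-2}\scal{n}^{-2\beta}\scal{n+lN}^{-2\alpha}\le\sum_{l,n}\scal{l}^{-2}\bigl(\scal{n}^{-3/2}+\scal{n+lN}^{-3/2}\bigr)\lesssim1\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Since $c_{m,0}=\scal{q_m,\rho}$, we have $z_\eps-u=\heat[M]$, where
\[
M_m=\sum_{l\ne0}c_{m,l}W_{m+lN}\quad(m\in I_\eps)\;,\qquad M_m=-\scal{q_m,\rho}W_m\quad(m\notin I_\eps)\;.
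\]
In both cases $\E|M_m(1)|^2\lesssim\eps^{2\alpha}$, by \eqref{e:dom} and Assumption~\ref{a:decay} respectively. Now apply \eqref{e:heat} with $s=0$ and $\nu=3/4$, together with Lemma~\ref{l:noise}.
\end{proof}

The copies in the remaining theorems are obtained by rotating the noise.

\begin{lemma}\label{l:couple}
If $|F_\eps|_\beta<\infty$ for some $\beta$, then $W$ can be realised on the probability space of $\hat W$ in such a way that $\scal{F_\eps,e_m}=\Lambda_{\eps,m}\hat W_m$ for all $m\in I_\eps$.
\end{lemma}

\begin{proof}
By \eqref{e:modes}, $\scal{F_\eps,e_m}=\Lambda_{\eps,m}\scal{W,h_m}$, where
\[
h_m=\Lambda_{\eps,m}^{-1}\sum_lc_{m,l}^*\,e_{m+lN}\;,
\]
and we set $h_m=e_m$ if $\Lambda_{\eps,m}=0$. The $h_m$ with $m\in I_\eps$ are orthonormal because $h_m\in V_m$. They satisfy $h_{-m}=h_m^*$ because $c_{-m,-l}=c_{m,l}^*$. Hence $h_0$, $\sqrt2\,\mathrm{Re}\,h_m$ and $\sqrt2\,\mathrm{Im}\,h_m$, for $0<m<N/2$, form a finite orthonormal family in real $L^2$, and the same is true with $e_m$ in place of $h_m$. Completing both families to bases, we obtain an orthogonal map $O$ of real $L^2$ whose complexification sends $e_m$ to $h_m$ for all $m\in I_\eps$. Then $W=O\hat W$ is a cylindrical Wiener process with $\scal{W,h_m}=\hat W_m$.
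\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:2} and~\ref{t:3}]
Write the limiting process as $\heat[(\Lambda_m\hat W_m)_m]$, so that $\Lambda_m$ is the coefficient of the $m$th noise mode in the limiting equation. Let $\hat u_\eps$ and $\hat z_\eps$ be the versions of $u_\eps$ and $z_\eps$ built from the noise of Lemma~\ref{l:couple}. By Lemma~\ref{l:noise}, we may replace $\hat u_\eps$ by $\hat z_\eps$. By \eqref{e:heat} with $s=0$ and $\nu=3/4$, it is then enough to show that
\begin{equation}\label{e:goal}
\sum_m\scal{m}^{-3/2}\bigl|\mathbf 1_{m\in I_\eps}\,\eps^{-\alpha}\Lambda_{\eps,m}-\Lambda_m\bigr|^2\to0\;.
\end{equation}

Fix $m$. The quantity $\eps^{-\alpha}c_{m,0}$ equals $0$ in Theorem~\ref{t:2} and $\scal{q_m,\rho}$ in Theorem~\ref{t:3}, so in both cases it equals $\scal{q_m,\rho}$. For $l\neq0$, put $k=m+lN$. Assumption~\ref{a:limit} gives
\[
\eps^{-\alpha}c_{m,l}=|\eps m+l|^{-\alpha}\,\scal{|k|^\alpha q_k\,e_l,\rho}\to|l|^{-\alpha}\scal{\qbar\rho,e_{-l}}\;.
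\]
By \eqref{e:dom} and dominated convergence,
\[
\eps^{-2\alpha}\Lambda_{\eps,m}^2\to|\scal{q_m,\rho}|^2+\norm{\qbar\rho}_{-\alpha}^2=\Lambda_m^2\;,
\]
where for $\alpha=0$ the last equality is Parseval's identity. The bound \eqref{e:dom} also shows that $\eps^{-\alpha}\Lambda_{\eps,m}\lesssim1$ on $I_\eps$, and the $\Lambda_m$ are bounded. A second application of dominated convergence gives \eqref{e:goal}.
\end{proof}

\begin{rmk}
The same proof covers the mollified noise of \cite[Corollary~4.6]{HK12}. In Theorem~\ref{t:3}, replace $q_k$ by $\varphi(\eps k)q_k$, where $\varphi$ is bounded and continuous, $\varphi(0)=1$ and $\varphi(-x)=\varphi(x)^*$. This multiplies $c_{m,l}$ by $\varphi(\eps m+l)$ and affects none of the bounds. The limit therefore has $\Lambda_m^2=|\scal{q_m,\rho}|^2+\sum_{l\ne0}|\varphi(l)|^2|\scal{\qbar\rho,e_l}|^2$.
\end{rmk}

\subsection{On the hypothesis of the third theorem}\label{s:sum}

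This subsection is not needed for the proofs above. Assumption~2.7 of \cite{HK12} asks for $\qbar\in H^1$ and $\eta\in[0,1)$ such that
\begin{equation}\label{e:S}
\sum_k\scal{k}^{-\eta}d_k<\infty\;,\qquad d_k=\norm{q_k-\qbar}_{H^1}^2\;.
\end{equation}
The introduction of that paper presents this as a quantitative form of $q_k\to\qbar$, and the discussion after the assumption states that it implies $\sup_k\norm{q_k}_{H^1}<\infty$. These two properties are all that Theorem~\ref{t:3} requires. They do follow from \eqref{e:S} if $\eta=0$. If $\eta>0$ they do not, and neither can be dropped.

To see this, take $\gen_\eps=\del_x^2$, so that $\rho=1$, and take $\qbar=0$. Consider the two choices
\[
\text{(a)}\quad q_{\pm2^j}(x)=2\cos x\;,\qquad\qquad\text{(b)}\quad q_{\pm l\cdot j!}(x)=2j^{-1/2}\cos(lx)\quad(1\le l\le j)\;,
\]
where $j\ge1$ and all other $q_k$ vanish. Both satisfy \eqref{e:S} for every $\eta>0$. In (a) the $q_k$ are bounded in $H^1$, and in (b) they converge uniformly to $\qbar$. In both cases \eqref{e:limit3} gives $\hat u=0$. However, for $N=2^j$ in (a) and $N=j!$ in (b), formula \eqref{e:modes} shows that $\scal{u_\eps(t),1}=\scal{F_\eps(t),1}$ has variance at least $2t$. So $u_\eps$ does not tend to zero in any $H^{-s}$.

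The only obstruction is that the variances of the noise may fail to converge. The following result thus proves \cite[Theorem~4.4]{HK12}, under \eqref{e:S} alone, in every case in which its conclusion is true.

\begin{prop}
Assume \eqref{e:S}, let $\Lambda_k$ be the coefficient of $e_k\,d\hat W_k$ in \eqref{e:limit3}, and fix $s_0\ge0$. There are copies $\hat u_\eps$ of $u_\eps$ with $\Esup\norm{\hat u_\eps(t)-\hat u(t)}_{H^{-s}}^2\to0$ for all $s>s_0$ if and only if
\[
\Delta_\eps(s):=\sum_{m\in I_\eps}\scal{m}^{-2-2s}|\Lambda_{\eps,m}-\Lambda_m|^2\to0\qquad\text{for all $s>s_0$.}
\]
\end{prop}

\begin{proof}
Choose $\gamma\in(\eta/2,1/2)$ and $\beta\in(1/2,1-\gamma)$. By \eqref{e:cbound} and the inequality $\scal{n+lN}\lesssim N\scal{n}\scal{l}$,
\[
|F_\eps|_\beta^2\lesssim\sum_{l,n}\scal{l}^{-2}\scal{n}^{-2\beta}(1+d_{n+lN})\lesssim1+N^\eta\sum_l\scal{l}^{\eta-2}\sum_n\scal{n+lN}^{-\eta}d_{n+lN}\lesssim N^\eta\;.
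\]
Proposition~\ref{p:compare} therefore gives $\Esup\norm{u_\eps(t)-z_\eps(t)}^2\lesssim\eps^{2\gamma-\eta}\to0$.

Suppose that $\Delta_\eps(s)\to0$ for all $s>s_0$, and use the coupling of Lemma~\ref{l:couple}. Given $s>s_0$, pick $\nu\in[3/4,1)$ with $s-1+\nu>s_0$. By \eqref{e:heat},
\[
\Esup\norm{\hat z_\eps(t)-\hat u(t)}_{H^{-s}}^2\lesssim\Delta_\eps(s-1+\nu)+\sum_{m\notin I_\eps}\scal{m}^{-3/2}\Lambda_m^2\;.
\]
This tends to zero, since $\Lambda_m^2\lesssim1+d_m$.

Conversely, let $\hat u_\eps$ be any copies, and set $\tau_m^2=\int_0^Te^{-2\mu m^2r}dr\gtrsim\scal{m}^{-2}$. For $m\in I_\eps$, the $m$th modes of $z_\eps(T)$ and $\hat u(T)$ have standard deviations $\tau_m\Lambda_{\eps,m}$ and $\tau_m\Lambda_m$. Since $u_\eps$ and $\hat u_\eps$ have the same law, the triangle inequality gives
\[
\tau_m^2|\Lambda_{\eps,m}-\Lambda_m|^2\le2\,\E|\scal{z_\eps(T)-u_\eps(T),e_m}|^2+2\,\E|\scal{\hat u_\eps(T)-\hat u(T),e_m}|^2\;.
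\]
Multiplying by $\scal{m}^{-2s}$ and summing, we obtain $\Delta_\eps(s)\lesssim\eps^{2\gamma-\eta}+\E\norm{\hat u_\eps(T)-\hat u(T)}_{H^{-s}}^2$, which completes the proof.
\end{proof}

\end{document}
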